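\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{expl}[thm]{Example}
\newtheorem*{ass*}{Assumption}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Circle}{\mathrm{S}^{1}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Imm}{\mathrm{Imm}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
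\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Brownian motion on spaces of immersed curves]{Brownian motion for Sobolev metrics on spaces of immersed curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58J65, 58B20, 58D10, 60H15}
\keywords{Sobolev metrics of fractional order, Brownian motion, renormalization, stochastic completeness}

\begin{abstract}
We construct Brownian motion on the infinite-dimensional space of closed immersed curves in $\RR^d$, equipped with a reparametrization invariant Sobolev metric of real order $r$. For the constant coefficient and the scale-invariant metrics the Laplace--Beltrami operator diverges. If $r>\frac32$, a single counterterm, proportional to the gradient of the length, removes the divergence; if $r\le\frac32$, no first order counterterm does. We prove that the renormalized operator generates a diffusion which exists for all time, is the limit of the regularized Brownian motions, and descends to unparametrized curves. For constant coefficients, its small time asymptotics are governed by the geodesic distance. We also exhibit, for every $r>\frac32$, a length-weighted metric whose Brownian motion exists for all time without any renormalization.
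\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Riemannian metric determines two canonical motions: the geodesic flow and Brownian motion. In infinite dimensions the first has been studied intensively since Arnold's work on ideal fluids \cite{Arn66}. The second is understood mainly on groups, where a single orthonormal basis can be translated to every point. On $\Diff(\Circle)$ this leads to stochastic flows \cite{Kun90} and, at the Sobolev order $\frac32$, to the canonic diffusion of Malliavin \cite{Mal99,Fan02}. Without a group structure one has Kuo's construction on manifolds modelled on an abstract Wiener space \cite{Kuo72}, which needs the Christoffel symbols to have a trace.

This paper concerns the space $\Imm(\Circle,\RR^d)$ of closed regular curves with the Sobolev metrics
\[
G_c(h,h)=\int_{\Circle}\langle A_ch,h\rangle\ud s\,,\qquad\text{for instance}\quad A_c=(1-D_s^2)^r\,,
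\]
where $\ud s$ and $D_s$ refer to the arc length of $c$. In their survey \cite{MM07}, Michor and Mumford name geodesics, curvature and diffusion as the structures that a metric brings to the space of curves. The theory of geodesics is by now well developed. Completeness for integer $r\geq2$ was proved in \cite{BMM14,Bru15}. Bauer, Bruveris and Kolev \cite{BBK} established local well-posedness for real $r\ge1$, and showed that $G$ is a strong metric on $H^r$-immersions for $r>\frac32$. Bauer, Heslin and Maor \cite{BHM} proved completeness in the latter range.

Brownian motion, by contrast, has been constructed only on finite-dimensional substitutes. Its long-time existence is known for landmark configurations \cite{HHS,HS}, and Habermann and Hartman \cite{HH} proved it for polygons with a fixed number of vertices and discrete Sobolev metrics of integer order at least two. The arguments in \cite{HS,HH} estimate the Riemannian volume of balls, which has no counterpart for curves. To our knowledge, no Brownian motion has been constructed for a Sobolev metric on the space of curves itself.

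The first obstacle is that the generator does not exist. Let $\nabla^2f$ be the Riemannian Hessian, let $\chi$ be a cut-off function, for example $\chi(\xi)=e^{-\xi^2}$, and consider the regularized Laplacian
\[
\Delta_\eps f=\tr_{G}\big(\chi(\eps|D_s|)\,\nabla^2f\big)\,.
\]
We compute this trace exactly. For the metric above with $r>\frac32$, the result is
\[
\Delta_\eps=\Delta-\frac{\nu}{\eps}\,\grad\ell+o(1)\,,\qquad \nu=\frac{d(2r-1)-2}{4\pi}\int_\RR\chi\,,
\]
where $\ell$ is the length of the curve and $\Delta$ is an explicit operator which does not depend on $\chi$. Thus the regularized motion feels an infinite line tension, and this is its only divergence.

Our main results are the following. They hold for the constant coefficient and the scale-invariant Sobolev metrics in every dimension $d\ge2$.
\begin{itemize}
\item The renormalized Laplacian exists if and only if $r>\frac32$ (Theorem~\ref{thm:laplacian} and Proposition~\ref{prop:sharp}).
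\item For $r>\frac32$ the operator $\frac12\Delta$ generates a diffusion on immersed curves of class $C^1$ which exists for all time (Theorem~\ref{thm:complete}). It descends to unparametrized curves (Corollary~\ref{cor:shape}).
\item This diffusion is the limit of the regularized ones once the line tension is compensated. Without compensation there is no limit (Theorem~\ref{thm:limit}).
\end{itemize}
For constant coefficients we also prove Varadhan's formula (Theorem~\ref{thm:varadhan}). Finally, $\nu$ vanishes if the metric is weighted by a suitable power of the length. For one such metric of each order $r>\frac32$ we obtain a genuine, stochastically complete Riemannian Brownian motion.

Heat kernel regularized traces on Hilbert manifolds were used by Arnaudon and Paycha \cite{AP97}, and a counterterm proportional to length is familiar from Polyakov's treatment of random paths \cite{Pol87}. Our moment estimates follow the pattern of the theory of stochastic flows \cite{Kun90}. Lemma~\ref{lem:conj} is a low regularity counterpart of the results on conjugated Fourier multipliers in \cite{EK14,BBK}.

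\subsection*{Relation to statistical shape analysis}

Sobolev metrics are used to measure the dissimilarity of outlines. For statistics one also needs probability distributions adapted to that measure, and on a curved space the transition probabilities of Brownian motion play the role of Gaussians; see \cite{HHS,HH}. Random curves can be produced by moving a curve with a stochastic flow of the ambient space \cite{SYB}, but such models are not derived from the metrics considered here. The heat kernel measures constructed below require no discretization and are compatible with reparametrization. For constant coefficients, they give a set at geodesic distance $D$ a probability of logarithmic order $e^{-D^2/2t}$, in the sense of Theorem~\ref{thm:varadhan}.

\section{Spaces of curves}

Throughout, $d\ge2$, $\Circle=\RR/\ZZ$, and $|z|$ is the distance from $z\in\Circle$ to $0$. To an immersion $c\in C^1(\Circle,\RR^d)$ we associate its length, its normalized arc length and its unit tangent,
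\[
\ell=\int_0^1|c'|\ud\theta\,,\qquad \psi(\theta)=\frac1\ell\int_0^\theta|c'|\,,\qquad \tau=\frac{c'}{|c'|}\circ\psi^{-1}\,.
\]
Note that $|\tau|=1$ and $\int\tau=0$. We write $(\cdot,\cdot)$ for the inner product of $L^2(\Circle,\RR^d)$.

Already in a flat space, Brownian motion for an $H^r$ inner product has slightly less than $r-\frac12$ derivatives. We therefore need a space of rough curves. When $r>\frac32$ we fix
\[
0<\alpha<\gamma<\min\{r-\tfrac32,\tfrac12\}\,,\qquad p>1/\alpha\,.
\]
For functions with values in a Hilbert space, $W^{\alpha,p}$ is defined by the norm
\[
\norm{F}_{W^{\alpha,p}}^p=\int|F|^p+\iint\frac{|F(\theta)-F(\vartheta)|^p}{|\theta-\vartheta|^{1+\alpha p}}\ud\theta\ud\vartheta\,.
\]
We have $C^\gamma\subset W^{\alpha,p}\subset C^{\alpha-1/p}$, and $W^{\alpha,p}$ is a Banach module over the scalar functions of the same class. Put
\[
X=W^{1+\alpha,p}(\Circle,\RR^d)\,,\qquad \bX=W^{1+\alpha,p}\big(\Circle,L^2(\Circle)\big)\,,
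\]
both with the norm $|F(0)|+\norm{F'}_{W^{\alpha,p}}$. We regard an element of $\bX$ as an integral kernel, and hence as an operator $L^2(\Circle,\RR^d)\to X$. It is compact, being a limit of finite rank operators.

Our state space is the open set $\cI\subset X$ of immersions. It contains the space $\cI^r$ of $H^r$-immersions, and smooth curves are dense in it. It is exhausted by the closed sets
\[
\cB_n=\{c\in X:\norm{c}_X\le n,\ \min|c'|\ge1/n\}\,.
\]
Each $\cB_n$ has positive distance from $X\setminus\cB_{n+1}$, and each compact subset of $\cI$ lies in some $\cB_n$. Composition with a smooth function is Lipschitz on bounded subsets of $W^{\alpha,p}$. Hence $\ell^{\pm1}\in\RR$ and $\psi',(\psi')^{1/2}\in W^{\alpha,p}$ are bounded Lipschitz functions of $c\in\cB_n$.

\section{Sobolev metrics and their spray}

We identify a sequence $(s_m)_{m\in\ZZ}$ with the distribution $s(z)=\sum s_me^{2\pi imz}$. It belongs to $\cS^{\varrho}$ if $|\delta^js_m|\le C_j\langle m\rangle^{\varrho-j}$ for all $j$, where $\delta$ is the forward difference. As in \cite{BBK}, $\cS^\varrho_\lambda$ is the space of smooth maps from $\RR_+$ to $\cS^\varrho$. The parameter will be the length. A dot denotes its derivative, and a prime the derivative on $\Circle$.

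It is convenient to describe the metric by its inverse. For $h=U\circ\psi$ let
\begin{equation}\label{eq:metric}
G_c(h,h)=\sum_{m\in\ZZ}\frac{|\hat U(m)|^2}{k_m(\ell)}=(K^{-1}U,U)\,,\qquad KU=k*U\,.
\end{equation}

\begin{ass*}
The symbol $k\in\cS^{-2r}_\lambda$ is real and even in $m$, and $k_m(\ell)\ge C^{-1}\langle m\rangle^{-2r}$ locally uniformly in $\ell$.
\end{ass*}

These are the metrics of the class $\mathcal E^{2r}_\lambda$ of \cite{BBK} that have a scalar symbol; the symbol of $A_c$ is $1/(\ell k_m)$. We write $\xi_m=2\pi m/\ell$.

\begin{expl}\label{ex:metrics}
Let $a(\xi)$ be $(1+\xi^2)^r$, or $1+|\xi|^{2r}$, or, for integer $r$, a polynomial $\sum_{j=0}^r a_j\xi^{2j}$ with $a_j\geq0$ and $a_0,a_r>0$. We single out three families.
\begin{enumerate}
\item[(C)] \emph{Constant coefficients}: $k_m=1/(\ell\,a(\xi_m))$, that is, $A_c=a(|D_s|)$.
\item[(S)] \emph{Scale-invariant}: $k_m=\ell^2/a(2\pi m)$.
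\item[(W)] \emph{Weighted}: $k_0=\ell^{2/d}$ and $k_m=\ell^{2/d}|2\pi m|^{-2r}$ for $m\ne0$.
\end{enumerate}
Up to the weight, (W) is the mean value plus homogeneous seminorm used in \cite{SYM07}. For plane curves it scales like $\int|D_sh|^2\ud s$.
\end{expl}

Two kernels will appear constantly:
\[
q=-k''\,,\qquad g(z)=\tfrac12-z\quad(0<z<1)\,.
\]
The first is even and has the coefficients $q_m=4\pi^2m^2k_m$. The second is odd and satisfies $g'=\delta_0-1$, so that $g*F$ is a primitive of $F-\int F$.

The geodesic equation is $\partial_t^2c=S_c(\partial_tc)$, where the spray $S$ is determined by
\begin{equation}\label{eq:spraydef}
G_c(S_c(h),\tilde h)=\tfrac12D_{c,\tilde h}G(h,h)-D_{c,h}G(h,\tilde h)\,.
\end{equation}
It was computed in \cite[Theorem 4.1]{BBK}. We need it in terms of $K$.

\begin{lem}\label{lem:spray}
Let $c$ be a smooth immersion. Then $\grad\ell=N\circ\psi$ with $N=-k'*\tau$, and
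\[
\rho:=G_c(\grad\ell,\grad\ell)=(\tau,q*\tau)>0\,.
\]
For smooth $h=U\circ\psi$ put $P=K^{-1}U$, $b=g*\langle U',\tau\rangle$ and $w=g*\langle P,U'\rangle$. Then
\begin{equation}\label{eq:spray}
S_c(h)\circ\psi^{-1}=(U',\tau)\dot KP-\tfrac12(\dot KP,P)N+\frac1\ell\Big(bU'-K(bP+w\tau)'\Big)\,.
\end{equation}
\end{lem}

\begin{proof}
We have $D_{c,h}\ell=(U',\tau)=(K^{-1}N,U)$. This gives the gradient, and $\rho>0$ because $\tau$ is not constant. Next, $(D_{c,h}\psi)\circ\psi^{-1}=(b-b(0))/\ell$. If $h_j=U_j\circ\psi$ is kept fixed, then $U_j$ varies by $-(b-b(0))U_j'/\ell$. With $P_j=K^{-1}U_j$ we obtain
\[
D_{c,h}G(h_1,h_2)=-(U',\tau)(\dot KP_1,P_2)-\frac1\ell\int b\,\big(\langle P_1,U_2'\rangle+\langle P_2,U_1'\rangle\big)\,.
\]
The constant $b(0)$ has dropped out because the bracket has integral zero. Let $\tilde h=\tilde U\circ\psi$. Since $g$ is odd,
\begin{align*}
\tfrac12D_{c,\tilde h}G(h,h)&=-\tfrac12(\dot KP,P)(K^{-1}N,\tilde U)-\ell^{-1}\big((w\tau)',\tilde U\big)\,,\\
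-D_{c,h}G(h,\tilde h)&=\big((U',\tau)\dot KP+\ell^{-1}bU',K^{-1}\tilde U\big)-\ell^{-1}\big((bP)',\tilde U\big)\,.
\end{align*}
Inserting this into \eqref{eq:spraydef} gives \eqref{eq:spray}.
\end{proof}

\section{The regularized Laplacian}

Let $\phi_0=1$, let $\phi_m(x)=\sqrt2\cos2\pi mx$ for $m>0$, and let $\phi_m(x)=\sqrt2\sin2\pi mx$ for $m<0$. If $\mathsf e_1,\dots,\mathsf e_d$ is the standard basis of $\RR^d$, then
\[
e_{m,i}=k_m^{1/2}\,(\phi_m\circ\psi)\,\mathsf e_i
\]
is a $G_c$-orthonormal basis of eigenvectors of $-D_s^2$, with eigenvalues $\xi_m^2$.

Fix a real, even Schwartz function $\chi_0$ with $\chi_0(0)=1$, and put $\chi=\chi_0^2$. Let $J_\eps$ be the smooth function on $\Circle$ with the Fourier coefficients $\chi_m=\chi(\eps\xi_m)$. Let $f$ be a function of curves which is $C^2$ with respect to some $C^j$-norm. Its Hessian is $\nabla^2f(h,h)=D^2f(h,h)+Df(S_c(h))$, and at a smooth immersion we define
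\[
\Delta_\eps f=\sum_{m,i}\chi_m\,\nabla^2f(e_{m,i},e_{m,i})\,.
\]
The series converges since $\chi_m$ decays rapidly. The definition involves only $G$ and $D_s$, so it is invariant under reparametrization.

\begin{thm}\label{thm:trace}
For every $\eps>0$,
\begin{equation}\label{eq:Deps}
\Delta_\eps f=\sum_{m,i}\chi_m\,D^2f(e_{m,i},e_{m,i})+Df\big(Y_\eps-\nu_\eps(\ell)\grad\ell\big)\,,
\end{equation}
where $Y_\eps=(\zeta_\eps*\tau)\circ\psi$ and
\begin{align*}
\nu_\eps(\ell)&=\sum_m\chi_m\Big(\frac d2\,\frac{\dot k_m}{k_m}-\frac1\ell\Big)\,,\\
\zeta_\eps&=-J_\eps*\dot k'+\frac1\ell\Big(g\cdot(J_\eps*q)+J_\eps*k'-(gJ_\eps)*q\Big)\,.
\end{align*}
\end{thm}

\begin{proof}
We insert $U=k_m^{1/2}\phi_m\mathsf e_i$ and $P=k_m^{-1/2}\phi_m\mathsf e_i$ into \eqref{eq:spray} and sum with the weights $\chi_m$; write $\sum^\chi$ for this sum. For every even sequence $s$ we have $\sum_ms_m\phi_m(x)\phi_m(y)=s(x-y)$. The first two terms give
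\[
\textstyle\sum^\chi(U',\tau)\dot KP=-J_\eps*\dot k'*\tau\,,\qquad \sum^\chi(\dot KP,P)=d\sum_m\chi_m\dot k_m/k_m\,.
\]
The term with $w$ does not contribute, because $\sum_m\chi_m\phi_m^2$ is constant and so $\sum^\chi\langle P,U'\rangle=0$. From $b(x)=\int g(x-y)\langle U'(y),\tau(y)\rangle\ud y$ we get
\[
\textstyle\sum^\chi bU'=\big(g\cdot(J_\eps*q)\big)*\tau\,,\qquad \sum^\chi bP=-(gJ_\eps')*\tau\,.
\]
The product rule gives $-gJ_\eps'=J_\eps(0)\delta_0-J_\eps-(gJ_\eps)'$. Therefore
\[
\textstyle-K\big(\sum^\chi bP\big)'=J_\eps(0)N+J_\eps*k'*\tau-(gJ_\eps)*q*\tau\,.
\]
Since $J_\eps(0)=\sum\chi_m$, adding the terms yields \eqref{eq:Deps}.
\end{proof}

We will see that $\nu_\eps$ is the only divergent quantity when $r>\frac32$. Let us evaluate it.

\begin{expl}\label{ex:counter}
Let $r>\frac32$. By Poisson summation, $J_\eps(0)/\ell=(2\pi\eps)^{-1}\int\chi+o(1)$ locally uniformly in $\ell$. In the three families we have $\ell\dot k_m/k_m=\kappa-\omega(\xi_m)$, where
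\[
\text{(C)}\ \ \kappa=2r-1,\ \ \omega=2r-\xi a'/a;\qquad
\text{(S)}\ \ \kappa=2,\ \ \omega=0;\qquad
\text{(W)}\ \ \kappa=\tfrac2d,\ \ \omega=0.
\]
In all cases $|\omega(\xi)|\le C\langle\xi\rangle^{-2}$. Consequently, locally uniformly in $\ell$,
\begin{equation}\label{eq:counter}
\frac\nu\eps-\nu_\eps(\ell)\longrightarrow\mu(\ell):=\frac d{2\ell}\sum_m\omega(\xi_m)\,,\qquad\text{where}\quad\nu=\frac{d\kappa-2}{4\pi}\int_\RR\chi\,.
\end{equation}
The constant $\nu$ is positive for (C) and (S), while $\nu_\eps=\nu=0$ for (W). The function $\mu$ is independent of $\chi$. It vanishes for (S) and (W), and $|\mu|\le C(1+1/\ell)$ for (C). For $A_c=(1-D_s^2)^r$ it equals $\frac{dr}2\coth\frac\ell2$.
\end{expl}

For $r\le\frac32$ the second order part diverges as well.

\begin{prop}\label{prop:sharp}
Let $r\le\frac32$ and let $c$ be a smooth immersion. There is a smooth function $f$ on the space of $C^1$-immersions such that $(\Delta_\eps+Z_\eps)f(c)\to\infty$ for every family of vector fields $Z_\eps$.
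\end{prop}

\begin{proof}
We have $D^2\ell(h,h)=\ell^{-1}\int(|U'|^2-\langle U',\tau\rangle^2)$, and hence
\begin{equation}\label{eq:trl}
\sum_{m,i}\chi_mD^2\ell(e_{m,i},e_{m,i})=\frac{d-1}\ell\,Q_\eps\,,\qquad Q_\eps=\sum_m\chi_mq_m\,.
\end{equation}
Let $f$ be $\ell$ minus the linear functional $D_c\ell$. Then $Df(c)=0$, so $(\Delta_\eps+Z_\eps)f(c)$ equals \eqref{eq:trl}. Since $\sum q_m=\infty$, Fatou's lemma gives $Q_\eps\to\infty$.
\end{proof}

\section{Regularity of the coefficients}

From now on $r>\frac32$, so that $Q=Q_0=q(0)$ is finite. We include the value $\eps=0$ by the conventions $J_0=\delta_0$ and $gJ_0=0$. Thus
\[
\zeta_0=-\dot k'+\ell^{-1}(gq+k')\,,\qquad Y_0=(\zeta_0*\tau)\circ\psi\,.
\]

The frame $e_{m,i}$ is a poor diffusion coefficient, because varying $c$ in $\phi_m\circ\psi$ costs a factor $m$. We use another square root of $G^{-1}$. Let $\beta_\eps$ have the Fourier coefficients $\chi_0(\eps\xi_m)k_m^{1/2}$; note that $\beta_0\in\cS^{-r}_\lambda$, cf.\ \cite[Lemma B.2]{BBK}. Define the kernel
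\[
\sigma_\eps(c)(\theta,\vartheta)=\beta_\eps\big(\psi(\theta)-\psi(\vartheta)\big)\,\psi'(\vartheta)^{1/2}\,.
\]
It maps the orthonormal basis $(\psi')^{1/2}(\phi_m\circ\psi)\mathsf e_i$ of $L^2$ to $\chi_0(\eps\xi_m)e_{m,i}$. The variation of $\psi(\theta)-\psi(\vartheta)$ vanishes on the diagonal, and this makes up for the lost derivative.

For $t\in\{1,2\}$ let $\cK_t$ be the Banach space of $C^2$-functions $F$ on $\Circle\setminus\{0\}$ with
\[
[F]_t=\max_{j\le2}\,\sup_z|z|^{j+1/t-\gamma}\,|F^{(j)}(z)|<\infty\,.
\]
Multiplication by $g$ is bounded on $\cK_t$. By Lemma~\ref{lem:kernel} we have continuous inclusions
\begin{equation}\label{eq:incl}
\cS^{-\gamma}\subset\cK_1\,,\qquad\cS^{-1/2-\gamma}\subset\cK_2\,.
\end{equation}

\begin{lem}\label{lem:conj}
Let $\psi,\tilde\psi$ be $C^1$-diffeomorphisms of $\Circle$ with derivatives in $[L^{-1},L]$. For $F\in\cK_t$ put $F_\psi(\theta,\vartheta)=F(\psi(\theta)-\psi(\vartheta))$. Then, in the norm of $C^\gamma_\theta(L^t_\vartheta)$,
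\[
\norm{F_\psi}\le C_L[F]_t\,,\qquad \Vert F_\psi-F_{\tilde\psi}\Vert\le C_L[F]_t\,\Vert\psi'-\tilde\psi'\Vert_\infty\,.
\]
\end{lem}

\begin{proof}
Suppose that a function $H(\theta,\vartheta)$ satisfies
\begin{equation}\label{eq:CZ}
|\partial_\theta^jH|\le A\,|\theta-\vartheta|^{\gamma-1/t-j}\qquad(j=0,1)\,.
\end{equation}
Then $\norm{H(\theta,\cdot)}_{L^t}\le CA$. Let $h=|\theta_1-\theta_2|$. We estimate $H(\theta_1,\cdot)-H(\theta_2,\cdot)$ using $j=0$ where $|\vartheta-\theta_1|\le2h$, and using $j=1$ elsewhere. Its $L^t$-norm is at most
\[
CA\Big(\int_0^{3h}z^{\gamma t-1}\ud z\Big)^{1/t}+CAh\Big(\int_h^\infty z^{\gamma t-1-t}\ud z\Big)^{1/t}\le CAh^\gamma\,.
\]
Since $|\psi(\theta)-\psi(\vartheta)|$ is comparable to $|\theta-\vartheta|$, the function $F_\psi$ satisfies \eqref{eq:CZ} with $A=C_L[F]_t$. This proves the first bound.

For the second, let $u=\tilde\psi-\psi$ and $\psi_s=\psi+su$. Then
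\[
\partial_sF_{\psi_s}=F'\big(\psi_s(\theta)-\psi_s(\vartheta)\big)\,\big(u(\theta)-u(\vartheta)\big)
\]
satisfies \eqref{eq:CZ} with $A=C_L[F]_t\norm{u'}_\infty$. Integrate over $s\in[0,1]$.
\end{proof}

\begin{prop}\label{prop:coeff}
For each $\eps\ge0$ and each $n$, the maps
\[
\sigma_\eps:\cB_n\to\bX\,,\qquad Y_\eps:\cB_n\to X\,,\qquad\grad\ell:\cB_n\to X
\]
are bounded and Lipschitz. As $\eps\to0$, we have $\sigma_\eps\to\sigma_0$ and $Y_\eps\to Y_0$ uniformly on $\cB_n$.
\end{prop}

\begin{proof}
Using $g'=\delta_0-1$ we find $\zeta_\eps'=\ell^{-1}Q_\eps\delta_0+\Theta_\eps$, where
\begin{equation}\label{eq:Theta}
\Theta_\eps=J_\eps*\dot q+\frac1\ell\Big(g\cdot(J_\eps*q')-2J_\eps*q-(gJ_\eps)*q'\Big)\,.
\end{equation}
The symbols $\beta_0,\beta_0'$ have order at most $1-r<-\frac12-\gamma$. The symbols $k',\dot k',q,\dot q,q'$ have order at most $3-2r<-\gamma$. Both inequalities are strict. Lemma~\ref{lem:cutoff} and \eqref{eq:incl} therefore show that
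\[
\beta_\eps,\ \beta_\eps'\in\cK_2\,,\qquad\zeta_\eps,\ \Theta_\eps,\ k',\ q\in\cK_1
\]
depend smoothly on $\ell$, and converge as $\eps\to0$ to the kernels with $\eps=0$, locally uniformly in $\ell$. The same is true of the number $Q_\eps$.

For $F\in\cK_1$ we have $(F*\tau)(\psi(\theta))=\ell^{-1}\int F_\psi(\theta,\vartheta)c'(\vartheta)\ud\vartheta$. By Lemma~\ref{lem:conj}, this function is bounded and Lipschitz in $c\in\cB_n$ with values in $C^\gamma$, with constants proportional to $[F]_1$. Moreover,
\begin{equation}\label{eq:derivs}
\begin{aligned}
\partial_\theta\sigma_\eps(c)&=\psi'(\theta)\,(\beta_\eps')_\psi(\theta,\vartheta)\,\psi'(\vartheta)^{1/2}\,,\\
\partial_\theta Y_\eps&=\ell^{-2}Q_\eps\,c'+\psi'\cdot(\Theta_\eps*\tau)\circ\psi\,,\\
\partial_\theta\grad\ell&=\psi'\cdot(q*\tau)\circ\psi\,.
\end{aligned}
\end{equation}
All assertions now follow from Lemma~\ref{lem:conj}, the inclusion $C^\gamma\subset W^{\alpha,p}$ and the module property. The values at $\theta=0$ are handled by the same lemma, applied to $\beta_\eps$, $\zeta_\eps$ and $k'$.
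\end{proof}

For a bounded bilinear form $B$ on $X$ and $\Phi,\Psi\in\bX$, put $\tr B(\Phi,\Psi)=\sum_jB(\Phi u_j,\Psi u_j)$, where $(u_j)$ is any orthonormal basis of $L^2$. This equals $\EE\,B(\Phi W_1,\Psi W_1)$ for a cylindrical Wiener process $W$. By \eqref{eq:BDG} it is bounded by $C\norm B\norm\Phi_{\bX}\norm\Psi_{\bX}$.

The first term of \eqref{eq:Deps} is $\tr D^2f(\sigma_\eps,\sigma_\eps)$. Hence, for $f\in C^2(\cI)$, the function $\Delta_\eps f$ extends continuously to $\cI$, and Proposition~\ref{prop:coeff} gives the following theorem.

\begin{thm}\label{thm:laplacian}
Let $r>\frac32$. Let $\mu_\eps,\mu$ be smooth functions on $\RR_+$ such that $\mu_\eps-\nu_\eps\to\mu$ locally uniformly. Then for every $f\in C^2(\cI)$, at every point of $\cI$,
\[
\lim_{\eps\to0}\big(\Delta_\eps+\mu_\eps(\ell)\grad\ell\big)f=\Delta^\mu f:=\tr D^2f(\sigma_0,\sigma_0)+Df\big(Y_0+\mu(\ell)\grad\ell\big)\,.
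\]
The operator $\Delta^\mu$ does not depend on $\chi$.
\end{thm}

\begin{defn}
For the metrics (C), (S) and (W) we take $\mu_\eps=\nu/\eps$ and $\mu$ from \eqref{eq:counter}. We write $\Delta=\Delta^\mu$ and call it the \emph{renormalized Laplacian}.
\end{defn}

For (W) we have $\Delta=\lim\Delta_\eps$, so $\Delta$ is the Laplace--Beltrami operator itself. For (C) and (S) the counterterm cannot be omitted: since $\nu\rho>0$, we have $\Delta_\eps\ell\to-\infty$ at every curve.

\section{Stochastic completeness}

Let $W$ be a cylindrical Wiener process on $L^2(\Circle,\RR^d)$ and let $\mu$ be smooth. We consider the It\^o equation
\begin{equation}\label{eq:sde}
\mathrm dc=\sigma_0(c)\ud W+\tfrac12\big(Y_0(c)+\mu(\ell)\grad\ell\big)\ud t\,,\qquad c(0)=c_0\in\cI\,.
\end{equation}
By Proposition~\ref{prop:coeff} and Lemma~\ref{lem:sde} it has a unique maximal solution. Its lifetime is $T_\infty=\lim T_n$, where $T_n$ is the exit time from $\cB_n$. By It\^o's formula in $X$ \cite{BNVW}, the generator is $\frac12\Delta^\mu$. More precisely, if $f\in C^2(\cI)$ has first and second derivatives bounded on each $\cB_n$, then $f(c(t))-\frac12\int_0^t\Delta^\mu f$ is a local martingale with quadratic variation $\int_0^tG(\grad f,\grad f)$.

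We first show that only the length can cause an explosion.

\begin{thm}\label{thm:lifetime}
Let $G$ be any metric \eqref{eq:metric} of order $r>\frac32$, and let $\mu$ be smooth. Almost surely on $\{T_\infty<\infty\}$, the function $\log\ell$ is unbounded on $[0,T_\infty)$.
\end{thm}

\begin{proof}
Fix $T$ and $L$ with $L^{-1}<\ell(c_0)<L$. Let $T_*$ be the first time before $T_\infty$ at which $\ell$ leaves $[L^{-1},L]$, and $T_*=\infty$ if there is none. We stop all processes at $T\wedge T_*\wedge T_n$. The constants below may depend on $T$, $L$ and $c_0$, but not on $n$.

By \eqref{eq:derivs} and $\psi'=|c'|/\ell$, the function $u=c'$ satisfies, for each $\theta$,
\begin{equation}\label{eq:u}
\mathrm du(\theta)=|u(\theta)|\big(\mathrm dM(\theta)+F(\theta)\ud t\big)+\frac Q{2\ell^2}\,u(\theta)\ud t\,,
\end{equation}
where
\[
\mathrm dM(\theta)=\frac1\ell\int(\beta_0')_\psi(\theta,\vartheta)\,\psi'(\vartheta)^{1/2}\,W(\mathrm dt,\mathrm d\vartheta)\,,\qquad
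F=\frac1{2\ell}\big((\Theta_0+\mu q)*\tau\big)\circ\psi\,.
\]
In the quadratic variation of $M$ we substitute $y=\psi(\vartheta)$. Then we apply Lemma~\ref{lem:conj} with the identity diffeomorphism and use $|\tau|=1$. Writing $D=|\psi(\theta_1)-\psi(\theta_2)|$, we obtain
\begin{equation}\label{eq:MF}
\begin{gathered}
\tfrac{\mathrm d}{\mathrm dt}\langle M(\theta)\rangle+|F(\theta)|^2\le C\,,\\
\tfrac{\mathrm d}{\mathrm dt}\langle M(\theta_1)-M(\theta_2)\rangle+|F(\theta_1)-F(\theta_2)|^2\le CD^{2\gamma}\,.
\end{gathered}
\end{equation}
These bounds require no information about the curve apart from its length.

\emph{Pointwise moments.} By It\^o's formula, \eqref{eq:u} and \eqref{eq:MF}, the process $\log|u(\theta)|$ has bounded drift and bounded rate of quadratic variation. Hence
\begin{equation}\label{eq:mom}
\sup_\theta\ \EE\sup_t|u(\theta)|^j\le C_j\qquad\text{for every }j\in\RR\,.
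\end{equation}
Since $D$ is at most $L$ times the integral of $|u|$ over the shorter arc from $\theta_1$ to $\theta_2$, it follows that $\EE D^j\le C_j|\theta_1-\theta_2|^j$ for $j>0$.

\emph{Increments.} The difference $Z=u(\theta_1)-u(\theta_2)$ satisfies
\begin{align*}
\mathrm dZ={}&\big(|u(\theta_1)|-|u(\theta_2)|\big)\big(\mathrm dM(\theta_1)+F(\theta_1)\ud t\big)+\frac Q{2\ell^2}Z\ud t\\
&+|u(\theta_2)|\Big(\mathrm d\big(M(\theta_1)-M(\theta_2)\big)+\big(F(\theta_1)-F(\theta_2)\big)\ud t\Big)\,.
\end{align*}
The Burkholder--Davis--Gundy inequality and \eqref{eq:MF} give
\[
\EE\sup_{s\le t}|Z|^p\le C|Z(0)|^p+C\int_0^t\EE\big(|Z|^p+|u(\theta_2)|^pD^{\gamma p}\big)\ud s\,.
\]
By the Cauchy--Schwarz inequality, $\EE|u(\theta_2)|^pD^{\gamma p}\le C|\theta_1-\theta_2|^{\gamma p}$. Gronwall's lemma yields
\[
\EE\sup_t|Z|^p\le C\big(|c_0'(\theta_1)-c_0'(\theta_2)|^p+|\theta_1-\theta_2|^{\gamma p}\big)\,.
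\]
We divide by $|\theta_1-\theta_2|^{1+\alpha p}$ and integrate, using $\gamma>\alpha$. The value of $c$ at $\theta=0$ has bounded drift and bounded rate of quadratic variation, because $\zeta_0,k'\in L^1$ and $\beta_0\in L^2$. Together with \eqref{eq:mom} this proves $\EE\sup_t\norm c_X^p\le C$.

\emph{Lower bound for the speed.} Let $\eta=\alpha-1/p$, $H=\norm u_{C^\eta}$ and $u_*=\min|u|$. Then $|u|\le2u_*$ on an arc of length $(u_*/H)^{1/\eta}$. Therefore
\[
\frac1{u_*}\le4H\Big(\int|u|^{-2/\eta}\ud\theta\Big)^\eta\,.
\]
Since $H\le C\norm c_X$, the previous step and \eqref{eq:mom} give $\EE\sup_t u_*^{-1}\le C$.

At time $T_n$ we have $\norm c_X\ge n$ or $u_*^{-1}\ge n$. Thus $\PP(T_n\le T\wedge T_*)\le C/n$, and so $\PP(T_\infty\le T,\ T_*=\infty)=0$. Now let $T,L\to\infty$.
\end{proof}

\begin{thm}\label{thm:complete}
Let $r>\frac32$ and let $G$ be one of the metrics \textup{(C)}, \textup{(S)}, \textup{(W)}. For every $c_0\in\cI$, the diffusion \eqref{eq:sde} with generator $\frac12\Delta$ has infinite lifetime almost surely.
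\end{thm}

We call this process the \emph{Brownian motion} of $G$.

\begin{proof}
By Theorem~\ref{thm:lifetime} it suffices to control $\log\ell$. Its quadratic variation has the rate $\rho/\ell^2$, and $\rho=\sum q_m|\hat\tau(m)|^2\le\max q_m$. From \eqref{eq:trl} and $D\ell(Y_0)=Q/\ell+(\tau,\Theta_0*\tau)$ we get
\begin{equation}\label{eq:logl}
\ell^2\,\Delta\log\ell=\ell\,\Delta\ell-\rho=d\,Q+\Big(\tau,\big(\ell\dot q+gq'+(\ell\mu-3)q\big)*\tau\Big)\,.
\end{equation}

\emph{Case} (S). Here $\mu=0$, and $q$ is $\ell^2$ times a fixed kernel. So $\log\ell$ has bounded drift and bounded rate of quadratic variation, and it stays bounded on bounded time intervals.

\emph{Case} (C). We show that the same bounds hold. We have $q_m=\ell\,\hat\Phi(\xi_m)$ with $\hat\Phi(\xi)=\xi^2/a(\xi)$. Since $\hat\Phi(\xi)\le C\min\{1,|\xi|^{-1}\}$ and $q_0=0$, it follows that $q_m\le C\min\{\ell,\ell^2\}$. Also $|\ell\dot q_m|\le Cq_m$ and $|\ell\mu|\le C(1+\ell)$. Thus $\rho$, and the terms of \eqref{eq:logl} that contain $q$ or $\dot q$, are $O(\ell^2)$.

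The two remaining terms are bounded by multiples of $\norm{q'}_{L^1}$, because $|g|\le\frac12$ and $q$ has mean zero. Let $\Phi$ be the inverse Fourier transform of $\hat\Phi$ on $\RR$. The functions $f=\hat\Phi$ and $f=\xi\hat\Phi$ satisfy $|f|+\langle\xi\rangle|f'|\le C\langle\xi\rangle^{3-2r}$. We decompose $f$ into dyadic pieces $f_j$ and use Bernstein's inequality,
\[
\Vert\check f_j\Vert_{L^1}\le C\norm{f_j}_{L^2}^{1/2}\Vert f_j'\Vert_{L^2}^{1/2}\le C2^{j(3-2r)}\,.
\]
This shows that $\Phi,\Phi'\in L^1(\RR)$. Poisson summation gives $q(z)=\ell^2\sum_{l\in\ZZ}\Phi(\ell(z+l))$. Hence $\norm{q'}_{L^1}\le\ell^2\norm{\Phi'}_{L^1(\RR)}$, as required.

\emph{Case} (W). Now $\mu=0$, and $q$ is $\ell^{2/d}$ times a fixed kernel. Hence $\Delta\ell^2\le C\ell^{2/d}\le C(1+\ell^2)$, and $e^{-Ct}(1+\ell^2)$ is a nonnegative local supermartingale. So $\ell$ is almost surely bounded above on $[0,T\wedge T_\infty)$ for each $T$.

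For the lower bound, let $p_t$ be the heat kernel of $\Circle$. Then
\[
q=\frac{\ell^{2/d}}{\Gamma(r-1)}\int_0^\infty t^{r-2}(p_t-1)\ud t\,.
\]
As $p_t$ decreases on $(0,\frac12)$, so does $q$. Thus $gq'\le0$, and integration by parts gives $\norm{gq'}_{L^1}=-\int gq'=Q$. Moreover $\rho\le\max q_m\le Q/2$, since $q_m=q_{-m}$ and $q_0=0$. By \eqref{eq:logl},
\[
\ell^2\Delta\log\ell\ge d\,Q-Q-\Big(3-\frac2d\Big)\frac Q2=\Big(d+\frac1d-\frac52\Big)Q\ge0\,.
\]
So $\log\ell$ is the sum of a nondecreasing process and a continuous local martingale. The latter is bounded above on $[0,T\wedge T_\infty)$, because $\ell$ is. A continuous local martingale converges almost surely on the event that it is bounded above. Hence $\log\ell$ is bounded below as well.
\end{proof}

\begin{cor}\label{cor:shape}
Brownian motion is a Markov process on $\cI$, and its semigroup preserves bounded continuous functions. Let $\varphi$ be a diffeomorphism of $\Circle$ of class $W^{1+\alpha,p}$. Then $c(t)\circ\varphi$ is a Brownian motion started at $c_0\circ\varphi$, and the analogous statement holds for Euclidean motions. Consequently the projection of $c(t)$ to the space of unparametrized curves is a Markov process, whose law depends only on the shape of $c_0$.
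\end{cor}

\begin{proof}
The first statement follows from pathwise uniqueness and Lemma~\ref{lem:sde}. We have $\psi_{c\circ\varphi}=\pm\psi_c\circ\varphi+\mathrm{const}$. The kernel $\beta_0$ is even, while $\zeta_0$ and $k'$ are odd. Hence the drift is equivariant, and
\[
\sigma_0(c\circ\varphi)\,Vu=(\sigma_0(c)u)\circ\varphi\,,\qquad Vu=|\varphi'|^{1/2}\,u\circ\varphi\,.
\]
The operator $V$ is unitary. So $c(t)\circ\varphi$ solves \eqref{eq:sde} with the Wiener process $VW$. Euclidean motions are treated in the same way. Thus the semigroup preserves invariant Borel functions, which gives the Markov property of the projection.
\end{proof}

\begin{rem}
Any two admissible spaces $X$ embed into a third. By uniqueness, the process does not depend on the choice of $\alpha$ and $p$.

In case (C) the proof of Theorem~\ref{thm:complete} used only $|\mu|\le C(1+1/\ell)$. It therefore also covers the finite ambiguity $\Delta+\mathrm{const}\cdot\grad\ell$ of the renormalization.
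\end{rem}

\section{Removal of the cut-off}

By Proposition~\ref{prop:coeff} and Lemma~\ref{lem:sde}, for each $\eps>0$ and $\theta_\eps\in\RR$ the equation
\begin{equation}\label{eq:sdeeps}
\mathrm dc^\eps=\sigma_\eps(c^\eps)\ud W+\tfrac12\big(Y_\eps+(\theta_\eps-\nu_\eps(\ell))\grad\ell\big)(c^\eps)\ud t\,,\qquad c^\eps(0)=c_0\,,
\end{equation}
has a unique maximal solution. Its generator is $\frac12(\Delta_\eps+\theta_\eps\grad\ell)$.

\begin{thm}\label{thm:limit}
Let $r>\frac32$ and $c_0\in\cI$.
\begin{enumerate}
\item Let $G$ be one of \textup{(C)}, \textup{(S)}, \textup{(W)}, and let $\theta_\eps=\nu/\eps$. Then the lifetime of $c^\eps$ tends to infinity in probability. For every $T$, the process $c^\eps$ converges in probability in $C([0,T],X)$ to the Brownian motion of $G$. In particular, the limit is the same for all $\chi$.
\item Let $G$ be \textup{(C)} or \textup{(S)}, and let $\theta_\eps=0$. Then the exit time of $c^\eps$ from every $\cB_n$ tends to zero in probability. Hence no sequence of these processes with $\eps\to0$ converges in law in $C([0,T],\cI)$.
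\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{prop:coeff} and \eqref{eq:counter}, the coefficients in (1) converge uniformly on each $\cB_n$ to those of \eqref{eq:sde}. So (1) follows from Theorem~\ref{thm:complete} and Lemma~\ref{lem:sde}.

For (2), note that $\cB_n$ is relatively compact in the space of $C^1$-immersions, on which $\rho$ is continuous and positive. Thus $\rho\ge\rho_n>0$ on $\cB_n$. For small $\eps$ it follows that $\Delta_\eps\ell\le C_n-\nu\rho_n/\eps$ on $\cB_n$. If $T_n^\eps$ is the exit time, optional stopping gives
\[
0\le\ell(c_0)+\tfrac12\big(C_n-\nu\rho_n/\eps\big)\,\EE[T_n^\eps\wedge1]\,.
\]
Hence $\EE[T_n^\eps\wedge1]=O(\eps)$. This excludes tightness, since each compact subset of $\cI$ lies in some $\cB_n$.
\end{proof}

\section{Small time asymptotics}

In this section $G$ is a metric (C) of order $r>\frac32$. It is a smooth strong metric on $\cI^r$ \cite[Theorem 7.1]{BBK}, and we denote its geodesic distance by $\dist$. The space $(\cI^r,\dist)$ is metrically complete. This is proved in \cite{BHM} for one of the metrics (C), and all of them are uniformly equivalent. We put $\dist(c_0,c_1)=\infty$ if $c_1\notin\cI^r$.

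\begin{thm}\label{thm:varadhan}
Let $c(t)$ be Brownian motion started at $c_0\in\cI^r$. For every open set $O\subset\cI$ and every relatively closed set $F\subset\cI$,
\begin{align*}
\liminf_{t\to0}\,t\log\PP(c(t)\in O)&\ge-\tfrac12\dist(c_0,O)^2\,,\\
\limsup_{t\to0}\,t\log\PP(c(t)\in F)&\le-\tfrac12\dist(c_0,F)^2\,.
\end{align*}
\end{thm}

\begin{proof}
For $u\in L^2([0,1],L^2)$ consider the equation $\partial_tc^u=\sigma_0(c^u)u$ with $c^u(0)=c_0$. The operator $\sigma_0(c)$ is an isometry from $L^2$ onto $(H^r,G_c)$. Its inverse is $h\mapsto(\psi')^{1/2}\,(K^{-1/2}(h\circ\psi^{-1}))\circ\psi$. By \cite[Proposition 5.6]{BBK}, this inverse depends smoothly on $c\in\cI^r$ as an element of $\mathcal L(H^r,L^2)$. So the equation is locally well-posed in $\cI^r$. The solution has speed $\norm{u(t)}_{L^2}$, and by completeness it exists on $[0,1]$. Every path of finite energy starting at $c_0$ arises in this way. Hence
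\begin{equation}\label{eq:rate}
\inf\Big\{\tfrac12\textstyle\int_0^1\norm u_{L^2}^2: c^u(1)=c_1\Big\}=\tfrac12\dist(c_0,c_1)^2\,.
\end{equation}

Let $Z$ be the drift in \eqref{eq:sde}. The process $s\mapsto c(ts)$ has the law of the solution of
\begin{equation}\label{eq:control}
\mathrm dy=\sigma_0(y)\big(u\ud s+\sqrt t\ud W\big)+tZ(y)\ud s\,,\qquad y(0)=c_0\,,
\end{equation}
with $u=0$. We use the criterion of Budhiraja and Dupuis \cite{BD00} in the form given in \cite[Theorem 3.2]{MSZ}. It states that these laws satisfy a large deviation principle in $C([0,1],X)$, with rate function $y\mapsto\inf\{\frac12\int\norm u^2:c^u=y\}$, if the following hold for every $R$:
\begin{enumerate}
\item[(a)] The map $u\mapsto c^u$ is continuous on the ball $\{\int\norm u^2\le R\}$ with its weak topology.
\item[(b)] If $u_t$ are predictable controls with values in this ball, and $y_t$ solves \eqref{eq:control} with $u=u_t$, then $y_t-c^{u_t}\to0$ in probability as $t\to0$.
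\end{enumerate}

For (a), let $u_j\rightharpoonup u$, and choose $n$ such that $c^u$ stays in $\cB_n$. The operators $\sigma_0(c^u(s)):L^2\to X$ are compact and continuous in $s$. Therefore
\[
\eta_j=\sup_{s\le1}\Big\Vert\int_0^s\sigma_0(c^u)(u_j-u)\Big\Vert_X\longrightarrow0\,.
\]
As long as $c^{u_j}$ stays in $\cB_{n+1}$, Proposition~\ref{prop:coeff} and Gronwall's lemma give $\norm{c^{u_j}-c^u}_X\le\eta_je^{C\sqrt R}$. So for large $j$ it never leaves $\cB_{n+1}$, and (a) follows.

In particular, the paths $c^u$ with $u$ in the ball form a compact set and lie in a common $\cB_n$. Up to the exit time of $y_t$ from $\cB_{n+1}$, Gronwall's lemma gives
\[
\sup_s\norm{y_t-c^{u_t}}_X\le e^{C\sqrt R}\Big(\sqrt t\,\sup_s\Big\Vert\int_0^s\sigma_0(y_t)\ud W\Big\Vert_X+Ct\Big)\,.
\]
By \eqref{eq:BDG} the right hand side tends to zero in probability, which proves (b).

The theorem follows by evaluating at $s=1$ and using \eqref{eq:rate}.
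\end{proof}

\begin{rem}
Three questions are not settled here.
\begin{itemize}
\item We do not claim that the projected process of Corollary~\ref{cor:shape} is the Brownian motion of the quotient metric. Even in finite dimensions the two differ by the mean curvature of the fibres.
\item Our cut-offs are spectral. Whether the polygonal Brownian motions of \cite{HH} converge after a similar renormalization remains open.
\item Matrix-valued symbols, which are allowed in \cite{BBK}, are not treated.
\end{itemize}
\end{rem}

\appendix

\section{Kernels of Fourier multipliers}

The first lemma is standard.

\begin{lem}\label{lem:kernel}
Let $s\in\cS^{-\eta}$ with $0<\eta<1$. Then $s$ is an integrable function, smooth away from $0$, and $|s^{(j)}(z)|\le C_j|z|^{\eta-1-j}$. Each $C_j$ is controlled by finitely many seminorms of $s$.
\end{lem}

\begin{proof}
Use a smooth dyadic partition of unity to split $s$ into pieces $s_{(n)}$ with frequencies of size $2^n$. Summation by parts gives
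\[
|s_{(n)}^{(j)}(z)|\le C2^{n(1+j-\eta)}(1+2^n|z|)^{-j-2}\,.
\]
The series $\sum s_{(n)}$ thus converges in $L^1$, and summing over $n$ gives the bound.
\end{proof}

\begin{lem}\label{lem:cutoff}
For fixed $\eps>0$, the symbols $\chi_0(\eps\xi_m)$, $J_\eps$ and $gJ_\eps$ belong to $\cS^0_\lambda$. As $\eps\to0$ they converge to $1$, $1$ and $0$ respectively, in $\cS^\eta$ for every $\eta>0$, locally uniformly in $\ell$.
\end{lem}

\begin{proof}
A family which is bounded in $\cS^0$ and converges for each $m$ converges in $\cS^\eta$. Put $M=\ell/(2\pi\eps)$, so that $\chi_m=\chi(m/M)$. For $M\ge1$ we have $|\delta^j\chi_m|\le C_j(M+|m|)^{-j}$, and likewise for $\chi_0$. This settles the first two symbols.

The $j$-th differences of the Fourier coefficients of $gJ_\eps$ are the Fourier coefficients of $g_jJ_\eps$, where $g_j=(e^{-2\pi iz}-1)^jg$. The function $g_j$ has $j$ bounded weak derivatives, and $|g_j^{(i)}(z)|\le C|z|^{j-i}$ for $i\le j$. Therefore
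\[
\langle m\rangle^j\,\big|\delta^j\,\widehat{gJ_\eps}(m)\big|\le C\sum_{l\le j}\int|z|^l\,|J_\eps^{(l)}(z)|\ud z\,.
\]
Since $J_\eps\in C^\infty$ depends smoothly on $\ell$, this shows that $gJ_\eps\in\cS^0_\lambda$. For $M\ge1$, Poisson summation gives
\[
|J_\eps^{(l)}(z)|\le C_lM^{1+l}(1+M|z|)^{-l-3}\,,
\]
so $gJ_\eps$ is bounded in $\cS^0$. Finally, $gJ_\eps$ is odd, and hence
\[
|\widehat{gJ_\eps}(m)|\le C|m|\int|z|\,|J_\eps(z)|\ud z\le C|m|/M\longrightarrow0\,.\qedhere
\]
\end{proof}

\section{Stochastic equations on the space of curves}

For predictable $\bX$-valued processes $\Phi$ we have
\begin{equation}\label{eq:BDG}
\EE\sup_{t\le T}\Big\Vert\int_0^t\Phi\ud W\Big\Vert_X^p\le C\,\EE\Big(\int_0^T\norm\Phi_{\bX}^2\ud t\Big)^{p/2}\,.
\end{equation}
For elementary processes, apply the scalar Burkholder--Davis--Gundy inequality under the integrals that define the norm of $X$, and then Minkowski's inequality in $L^{p/2}$; recall that $p>2$. The general case follows by density.

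\begin{lem}\label{lem:sde}
Let $\sigma:\cI\to\bX$ and $Z:\cI\to X$ be bounded and Lipschitz on each $\cB_n$. Then $\mathrm dc=\sigma(c)\ud W+Z(c)\ud t$ has a pathwise unique maximal solution for each $c_0\in\cI$. Its lifetime is the limit of the exit times from $\cB_n$, and its law is determined by $\sigma$, $Z$ and $c_0$.

Suppose that this lifetime is infinite. Let $\sigma^j,Z^j$ be coefficients of the same kind which converge to $\sigma,Z$ uniformly on each $\cB_n$, and let $c_0^j\to c_0$. Then the lifetimes of the corresponding solutions $c^j$ tend to infinity, and $c^j\to c$ locally uniformly in time, both in probability.
\end{lem}

\begin{proof}
Multiply the coefficients by a Lipschitz function which equals $1$ on $\cB_n$ and vanishes outside $\cB_{n+1}$. They become globally Lipschitz, and by \eqref{eq:BDG} Picard iteration gives a unique global solution. These solutions agree up to the exit times from $\cB_n$ and define the maximal solution.

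For the second part, stop $c$ and $c^j$ when one of them leaves $\cB_{n+1}$. Write
\[
\sigma^j(c^j)-\sigma(c)=(\sigma^j-\sigma)(c^j)+\sigma(c^j)-\sigma(c)\,,
\]
and similarly for $Z$. By \eqref{eq:BDG} and Gronwall's lemma, the stopped processes satisfy $\EE\sup_{t\le T}\norm{c^j-c}_X^p\to0$. For large $n$, the path $c$ stays in $\cB_n$ up to time $T$ with probability close to one. Since $\cB_n$ has positive distance from $X\setminus\cB_{n+1}$, the claim follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP97} M.~Arnaudon and S.~Paycha. Stochastic tools on Hilbert manifolds: interplay with geometry and physics. \emph{Comm. Math. Phys.}, 187:243--260, 1997.

\bibitem{Arn66} V.~Arnold. Sur la g\'eom\'etrie diff\'erentielle des groupes de Lie de dimension infinie et ses applications \`a l'hydrodynamique des fluides parfaits. \emph{Ann. Inst. Fourier}, 16:319--361, 1966.

\bibitem{BBK} M.~Bauer, M.~Bruveris, and B.~Kolev. Fractional Sobolev metrics on spaces of immersed curves. \emph{Calc. Var. Partial Differential Equations}, 57, 2018. Numbering as in arXiv:1703.03323.

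\bibitem{BHM} M.~Bauer, P.~Heslin, and C.~Maor. Completeness and geodesic distance properties for fractional Sobolev metrics on spaces of immersed curves. \emph{J. Geom. Anal.}, 34:Paper No.~214, 2024.

\bibitem{Bru15} M.~Bruveris. Completeness properties of Sobolev metrics on the space of curves. \emph{J. Geom. Mech.}, 7:125--150, 2015.

\bibitem{BMM14} M.~Bruveris, P.~W. Michor, and D.~Mumford. Geodesic completeness for Sobolev metrics on the space of immersed plane curves. \emph{Forum Math. Sigma}, 2:e19, 2014.

\bibitem{BNVW} Z.~Brze\'zniak, J.~van Neerven, M.~Veraar, and L.~Weis. It\^o's formula in UMD Banach spaces and regularity of solutions of the Zakai equation. \emph{J. Differential Equations}, 245:30--58, 2008.

\bibitem{BD00} A.~Budhiraja and P.~Dupuis. A variational representation for positive functionals of infinite dimensional Brownian motion. \emph{Probab. Math. Statist.}, 20:39--61, 2000.

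\bibitem{EK14} J.~Escher and B.~Kolev. Right-invariant Sobolev metrics of fractional order on the diffeomorphism group of the circle. \emph{J. Geom. Mech.}, 6:335--372, 2014.

\bibitem{Fan02} S.~Fang. Canonical Brownian motion on the diffeomorphism group of the circle. \emph{J. Funct. Anal.}, 196:162--179, 2002.

\bibitem{HHS} K.~Habermann, P.~Harms, and S.~Sommer. Long-time existence of Brownian motion on configurations of two landmarks. arXiv:2304.14218.

\bibitem{HH} K.~Habermann and E.~Hartman. Brownian motion on spaces of discrete regular curves. arXiv:2510.24593.

\bibitem{HS} K.~Habermann and S.~Sommer. Stochastic completeness for landmark space. arXiv:2606.02570.

\bibitem{Kun90} H.~Kunita. \emph{Stochastic Flows and Stochastic Differential Equations}. Cambridge University Press, 1990.

\bibitem{Kuo72} H.-H. Kuo. Diffusion and Brownian motion on infinite-dimensional manifolds. \emph{Trans. Amer. Math. Soc.}, 169:439--459, 1972.

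\bibitem{Mal99} P.~Malliavin. The canonic diffusion above the diffeomorphism group of the circle. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 329:325--329, 1999.

\bibitem{MSZ} A.~Matoussi, W.~Sabbagh, and T.~Zhang. Large deviation principles of obstacle problems for quasilinear stochastic PDEs. \emph{Appl. Math. Optim.}, 83:849--879, 2021.

\bibitem{MM07} P.~W. Michor and D.~Mumford. An overview of the Riemannian metrics on spaces of curves using the Hamiltonian approach. \emph{Appl. Comput. Harmon. Anal.}, 23:74--113, 2007.

\bibitem{Pol87} A.~M. Polyakov. \emph{Gauge Fields and Strings}. Harwood Academic Publishers, 1987.

\bibitem{SYB} S.~Sommer, G.~Yang, and E.~L. Baker. Stochastics of shapes and Kunita flows. arXiv:2512.11676.

\bibitem{SYM07} G.~Sundaramoorthi, A.~Yezzi, and A.~C. Mennucci. Sobolev active contours. \emph{Int. J. Comput. Vis.}, 73:345--366, 2007.

\end{thebibliography}
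\end{document}
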